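# Generalized Nash equilibrium seeking without global tuning: monotone games, switching digraphs and constrained multi-integrator agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchi and Grammatico gave a continuous-time controller, tuned without global information, that steers multi-integrator agents to the variational equilibrium of a strongly monotone, globally Lipschitz game over a fixed undirected graph. We construct a controller that does this for every monotone, locally Lipschitz game with convex separable constraints and a KKT point. The network may be directed, unbalanced, switching and delayed. Agents that start at rest in their local sets stay in those sets and respect arbitrarily small input bounds. The root-mean-square KKT residual is $O(t^{-1/3+\varepsilon})$. Under a local error bound, which holds for all affine monotone games with polyhedral constraints, the same controller converges exponentially.

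## 1. Known results and contribution

We work under partial-decision information: each agent knows its own cost and constraints, and learns about the others only through its neighbours.

Bianchi and Grammatico [1] prove asymptotic convergence to the variational generalized Nash equilibrium (v-GNE) with locally tuned adaptive gains. They assume a strongly monotone, globally Lipschitz pseudo-gradient and a fixed, connected, undirected graph. Their higher-order agents meet local constraints only asymptotically. They leave constrained dynamics and directed communication open.

The strongest related results I know of are the following.

- **Merely monotone games.** Sun and Hu [2] treat single integrators with compact local sets and affine coupling constraints on a fixed undirected graph. They use a vanishing Tikhonov term and a diverging penalty. Gadjov and Pavel [3] avoid regularization, but have no coupling constraints and need more than monotonicity under partial information. For discrete-time methods without coupling constraints, see [4, 5].
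- **More general networks or agents.** Cocoercive aggregative games with affine coupling are solved on time-varying networks in [6]. Without coupling constraints, [7] treats bounded inputs on digraphs and [8] treats switching digraphs. Adaptive GNE seeking with heterogeneous dynamics appears in [9].
- **Strongly monotone generalized games.** Linear convergence is known for full-rank equality constraints [10]. Work from 2026 obtains prescribed-time convergence with unbounded gains [11], invariance of the coupled feasible set [12], and discrete-time convergence with nonlinear constraints [13]. These papers keep strong monotonicity.

Theorem 1 compares with the two closest results as follows.

| | [1] | [2] | Theorem 1 |
|---|---|---|---|
| Pseudo-gradient | strongly monotone, Lipschitz | monotone, $C^1$ | monotone, locally Lipschitz |
| Local sets | closed convex | compact convex | closed convex |
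| Coupling | convex separable | affine | convex separable |
| Network | fixed, undirected | fixed, undirected | switching, directed, delayed |
| Higher-order agents | local constraints asymptotic | not treated | local sets invariant, inputs bounded |

To my knowledge, convergence for all such monotone generalized games on directed or switching graphs is new even for single integrators with all constants known. The two rate guarantees are also new in this setting.

A different controller is needed. For $J_1=x_1x_2=-J_2$ on a single edge, the fixed-gain algorithm of [1] has the eigenvalue $-c+\sqrt{c^2+\mathrm ic}$. Its real part is positive for every gain $c>0$.

**Idea.** The accumulated estimation error is controlled by the distance $k$ that the agents have travelled. With step size $k^{-p}$, $p>1$, its total effect is of order $\int k^{-p}\,dk<\infty$. No strong monotonicity is needed to absorb it. A local gate makes this argument valid without global Lipschitz bounds.

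I also use the anchor of [3], augmented Lagrangians [14], leader-following estimation [15] and push-sum [16]. Step sizes based on accumulated quantities go back at least to AdaGrad [17].

## 2. Setting, controller and result

### 2.1 Assumptions

Agent $i\in\{1,\dots,N\}$ chooses $x_i\in\Omega_i\subseteq\mathbb R^{n_i}$ to minimize $J_i(x)$ subject to $g(x):=\sum_jg_j(x_j)\le0$ in $\mathbb R^m$. Its coordinates obey
$$x_{i,a}^{(r_{i,a})}=u_{i,a},\qquad r_{i,a}\ge1.$$
Write $\Omega=\prod_i\Omega_i\subseteq\mathbb R^n$ and $F=(\nabla_{x_i}J_i)_i$. Projections are denoted by $P$ and normal cones by $\mathcal N$.

**(A1)** Each $\Omega_i$ is nonempty, closed and convex. Each $g_i$ has convex components and a locally Lipschitz Jacobian. $F$ is monotone and locally Lipschitz on $\mathbb R^n$.

**(A2)** The set $\mathcal K$ of pairs $(x,\lambda)$ satisfying
$$0\in F(x)+Dg(x)^\top\lambda+\mathcal N_\Omega(x),\qquad g(x)\in\mathcal N_{\mathbb R^m_+}(\lambda)$$
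is nonempty. For every such pair, $x$ is a v-GNE.

**(A3)** Agent $i$ hears agent $l$ with a measurable weight $a_{il}(t)\in[0,\bar a]$ and a measurable delay $\tau_{il}(t)\in[0,\bar\tau]$, and $a_{ii}=0$. There are $T,a_0>0$ such that, for every $t\ge0$, the arcs $l\to i$ with $\int_t^{t+T}a_{il}\ge a_0$ form a strongly connected digraph.

The KKT residual is
$$\operatorname{Res}(x,\lambda)=|x-P_\Omega(x-F(x)-Dg(x)^\top\lambda)|+|\lambda-(\lambda+g(x))_+|.$$
We say that the *error bound* holds at a KKT pair if $\operatorname{dist}(\cdot,\mathcal K)\le C\operatorname{Res}$ in a neighbourhood of that pair.

To treat general and aggregative games together, write
$$F_i(x)=\Phi_i(x_i,\psi(x)),\qquad \psi(x)=\tfrac1N\sum_j\psi_j(x_j)\in\mathbb R^q,$$
where $\Phi_i$ and $D\psi_i$ are locally Lipschitz and known to agent $i$. This is no restriction: placing $Nx_j$ in the $j$-th block of $\psi_j(x_j)$, and zeros elsewhere, gives $\psi(x)=x$.

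### 2.2 Communication

Suppose each agent $j$ has a signal $\varphi_j(t)$. Either of the following trackers gives agent $i$ an estimate $s_i$ of the average $\bar\varphi$.

**Relay tracker.** Put $s_{jj}=\varphi_j$ and
$$\dot s_{ij}=\sum_la_{il}\big(s_{lj}(t-\tau_{il})-s_{ij}\big)\quad(i\ne j),\qquad s_i=\tfrac1N\sum_js_{ij}.$$
Initial values are arbitrary, and signals are extended as constants to $t<0$. As in [1], the agents know the list of player labels. They need not know who hears them.

**Push-sum tracker** (when $\bar\tau=0$). Put $\pi_i=\varphi_i+\varsigma_i$ and $s_i=\pi_i/w_i$, where $\varsigma_i(0)=0$, $w_i(0)=1$ and
$$\dot\varsigma_i=\sum_l(a_{il}\pi_l-a_{li}\pi_i),\qquad \dot w_i=\sum_l(a_{il}w_l-a_{li}w_i).$$
Each agent must know its total outgoing weight, which is automatic on undirected graphs. For aggregative games the message size is then independent of $N$.

### 2.3 The controller

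Fix any $\delta>0$ and $\kappa\in\{0,1\}$, and set $p=1+3\delta$. These protocol constants are unrelated to the game and the network. Agent $i$ picks arbitrary $v_i,\rho_i>0$.

Let $L_i(R)$ be the Lipschitz constant of $\Phi_i$ when both arguments have norm at most $R$. Agent $i$ also picks a positive, locally Lipschitz function $\theta_i$ on $[0,\infty)$ with
$$(1+R)(1+L_i(2R))=O(\theta_i(R))\qquad(R\to\infty).\tag{1}$$
Such a function always exists and depends only on the agent's own data. In the globally Lipschitz setting of [1], $\theta_i(R)=1+R$ works. For polynomial growth of any degree, $\theta_i(R)=e^R$ works.

Agent $i$ stores $z_i=(\zeta_i,y_i,\nu_i,\mu_i)\in\mathbb R^{3n_i+m}$ and a scalar *odometer* $\ell_i$. Put
$$\xi_i=P_{\Omega_i}(\zeta_i+\nu_i),\qquad h_i=(\psi_i(\zeta_i),\,g_i(\zeta_i),\,\mu_i).$$
The tracker supplies estimates $\sigma^i$ and $k_i$ of the averages
$$\sigma=(\sigma_\psi,\sigma_g,\sigma_\mu)=\tfrac1N\sum_jh_j,\qquad k=\tfrac1N\sum_j\ell_j.$$
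The odometers, and their copies in the relay tracker, start at values at least $1$.

With $\lambda(\sigma)=(\sigma_\mu+\sigma_g)_+$, define
$$G_i(z_i,\sigma)=\begin{pmatrix}\Phi_i(\zeta_i,\sigma_\psi)+Dg_i(\zeta_i)^\top\lambda(\sigma)+(\zeta_i+\nu_i-\xi_i)+(\zeta_i-y_i)\\ y_i-\zeta_i\\ \xi_i-\zeta_i\\ \sigma_\mu-\lambda(\sigma)\end{pmatrix}.$$
Agent $i$ computes
$$f_i=G_i(z_i,\sigma^i),\qquad\lambda_i=\lambda(\sigma^i),\qquad\alpha_i=k_i^{-p},$$
$$R_i=|z_i|+|\sigma^i|,\qquad D_i=1+\|Dg_i(\zeta_i)\|+\|D\psi_i(\zeta_i)\|,$$
and runs
$$\begin{aligned}\chi_i&=P_{[0,1]}\big(k_i^\delta-D_i\theta_i(R_i)-|f_i|/v_i\big),\\ \dot z_i&=-\chi_i\alpha_if_i,\\ \dot\ell_i&=|\dot z_i|+1-\chi_i+\kappa\,\alpha_i\min\{1,\ e^{t/k_i^{p+2}}|f_i|\}.\end{aligned}\tag{2}$$
The gate $\chi_i$ pauses the agent while its local data are large compared with $k_i^\delta$. For $\kappa=0$ the controller uses no clock. The $\kappa$-term is needed only for exponential convergence.

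Finally, let $r_i=\max_ar_{i,a}$. Add integrators inside the controller so that every channel of agent $i$ has order $r_i$. Choose the input so that
$$(1+\rho_i\tfrac d{dt})^{r_i}x_i=\xi_i.\tag{3}$$

### 2.4 Results

**Theorem 1.** Assume (A1)–(A3) and use either tracker. For all initial values of $z$ and of the physical states, the closed loop has a unique global Carathéodory solution, with the following properties.

**(a) Convergence.** The state $z$ converges, and there is $(x^*,\lambda^*)\in\mathcal K$ such that $x\to x^*$, $\lambda_i\to\lambda^*$ and $\sigma^i_\psi\to\psi(x^*)$ for all $i$. The derivatives $x_i^{(j)}$, $1\le j\le r_i$, tend to zero, and hence so do the inputs.

**(b) General rate.** For every $i$,
$$\frac1t\int_0^t\operatorname{Res}(x(s),\lambda_i(s))^2\,ds=O\big(t^{-2/(3+3\delta)}\big).$$

**(c) Exponential rate.** If the error bound holds at $(x^*,\lambda^*)$, the odometers are bounded and the steps $\alpha_i$ tend to a common positive limit. If also $\kappa=1$, the convergence in (a) is exponential.

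**(d) Constrained dynamics.** If $x_i(0)\in\operatorname{int}\Omega_i$, with arbitrary initial derivatives, and $\rho_i$ is small enough, then $x_i(t)\in\Omega_i$ for all $t$. The threshold for $\rho_i$ depends only on $\Omega_i$ and agent $i$'s initial state.

Suppose instead that agent $i$ starts at rest at any $x_i(0)\in\Omega_i$, with $\zeta_i(0)=x_i(0)$, $\nu_i(0)=0$ and $\rho_i\ge2$. Then for all $t$,
$$x_i(t)\in\Omega_i,\qquad |x_i^{(j)}(t)|\le\sqrt2\,v_i\quad(1\le j\le r_i).$$
In particular, any prescribed positive velocity and input bounds can be met.

**Proposition 2.** Under (A1)–(A2), the error bound holds at every KKT pair in each of these cases:

1. $F$ and $g$ are affine and $\Omega$ is polyhedral.
2. $F$ is strongly monotone and there are no coupling constraints.
3. $F$ is strongly monotone and $\Omega=\{x\in Q:\hat g(x)\le0\}$. Here $Q$ is a polyhedron, $\hat g$ has finitely many (possibly no) convex components with locally Lipschitz gradients, and $\hat g(\hat x)<0$ for some $\hat x\in Q$.

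No rank condition or uniqueness of multipliers is required.

Below, $C$ and $c$ denote positive constants. They may depend on the data and on the solution considered, but not on $t$.

## 3. The trackers

For $\beta>0$ and a function $b\ge0$, put
$$(\mathcal Eb)(t)=e^{-\beta t}+\int_0^te^{-\beta(t-s)}b(s)\,ds.$$
If $W:[0,\infty)\to(0,1]$ is nonincreasing, Fubini's theorem gives
$$\int_0^\infty W\,\mathcal Eb\le\beta^{-1}\Big(1+\int_0^\infty Wb\Big).\tag{4}$$

**Lemma 3.** There is $\beta>0$ such that, for either tracker and locally Lipschitz $\varphi$,
$$|s_i-\bar\varphi|\le C\,\mathcal E|\dot\varphi|,\qquad|\dot s_i|\le C\big(\mathcal E|\dot\varphi|+|\dot\varphi|\big)\ \text{ a.e.}$$
If the $\varphi_j$ are scalar and nondecreasing, and they and their relay copies start at values at least $1$, then $s_i\ge1$.

*Proof.* We use the standard comparison principle: linear differential inequalities with nonnegative off-diagonal and delayed coefficients preserve nonnegativity.

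*Spreading.* Let $H=N(T+\bar\tau)$. Fix $j$ and $t_0$. Suppose nonnegative functions $V_1,\dots,V_N$ satisfy, for $t\ge t_0$,
$$\dot V_j\ge-N\bar aV_j,\qquad\dot V_i\ge-N\bar aV_i+\sum_la_{il}V_l(t-\tau_{il})\quad(i\ne j).$$
Put $\eta_0=\min\{\frac12,a_0\}e^{-N\bar aH}$ and $\eta=\eta_0^N$. We claim that
$$V_i(t)\ge\eta V_j(t_0)\quad\text{for all }i\text{ and }t\in[t_0+H-\bar\tau,\,t_0+H].\tag{5}$$

Let $t_r=t_0+r(T+\bar\tau)$. We show by induction that at least $r+1$ agents satisfy $V_i\ge\eta_0^{r+1}V_j(t_0)$ on $[t_r,t_0+H]$. For $r=0$, agent $j$ does. If the set obtained at stage $r$ is not everything, (A3) on $[t_r+\bar\tau,t_{r+1}]$ gives an arc from it to a new agent $i$. Integrating that agent's inequality gives
$$V_i\ge e^{-N\bar aH}a_0\eta_0^{r+1}V_j(t_0)\quad\text{on }[t_{r+1},t_0+H].$$
Stage $N-1$ proves (5). Define $\beta$ by $e^{-\beta H}=1-\eta$.

*Relay.* Fix $j$ and a scalar component, and put $\epsilon_i=s_{ij}-\varphi_j$. Then $\epsilon_j=0$ and, for $i\ne j$,
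$$\dot\epsilon_i=\sum_la_{il}\big(\epsilon_l(t-\tau_{il})-\epsilon_i\big)+b_i,\qquad|b_i|\le b:=|\dot\varphi_j|+N\bar a\int_{t-\bar\tau}^t|\dot\varphi_j|.$$
Let $M(t)=\max_i\max_{[t-\bar\tau,t]}|\epsilon_i|$. For either sign, set
$$V_i(t)=M(t_0)+\int_{t_0}^{\max\{t,t_0\}}b\ \pm\ \epsilon_i(t).$$
Then $V_j$ is nondecreasing, and $\dot V_i\ge\sum_la_{il}(V_l(t-\tau_{il})-V_i)$ for $i\ne j$. So all $V_i$ are nonnegative and (5) applies. Therefore
$$M(t)\le M(t_0)+\int_{t_0}^tb,\qquad M(t_0+H)\le(1-\eta)M(t_0)+\int_{t_0}^{t_0+H}b.$$
Iteration gives $M\le C\mathcal Eb\le C\mathcal E|\dot\varphi|$. The derivative bound follows from the tracker equation, since $\int_{t-\bar\tau}^t|\dot\varphi|\le e^{\beta\bar\tau}\mathcal E|\dot\varphi|$. Comparison applied to $s_{ij}-1$ gives the last assertion.

*Push-sum.* The transition matrices of the $w$-equation are column stochastic. By (5), their entries over an interval of length $H$ are at least $\eta$. Hence $c\le w_i\le N$ at all times, and over such an interval the $\ell^1$ norm of zero-sum vectors contracts by the factor $1-N\eta\le1-\eta$.

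The vector $(\pi_i-w_i\bar\varphi)_i$ has zero sum. It solves the same equation with the zero-sum input $(\dot\varphi_i-w_i\dot{\bar\varphi})_i$. Variation of constants gives the first bound. The second follows from
$$w_i\dot s_i=\dot\varphi_i+\sum_la_{il}w_l(s_l-s_i).$$
Comparison applied to $\pi_i-w_i$ gives the last assertion. ∎

## 4. The exact-information operator

Let $A(z)=(G_i(z_i,\sigma))_i$, evaluated at the true average $\sigma=\sigma(z)$. This map is locally Lipschitz. Group its components as $(A_\zeta,A_y,A_\nu,A_\mu)$ and put $B=(A_y,A_\nu,A_\mu)$. Let $Z=A^{-1}(0)$, and write $\lambda=\lambda(\sigma(z))$.

**Lemma 4.**

1. For all $z,z'$, we have $\langle A(z)-A(z'),z-z'\rangle\ge|B(z)-B(z')|^2$.
2. $Z$ is nonempty. If $z\in Z$, then $\zeta=\xi$ and $(\xi,\lambda)\in\mathcal K$.
3. On bounded sets, $\operatorname{Res}(\xi,\lambda)\le C|A(z)|$.
4. If the error bound holds at the KKT pair of $z^*\in Z$, then $\operatorname{dist}(z,Z)\le C|A(z)|$ near $z^*$.

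*Proof.* Put
$$\omega=\zeta+\nu-\xi,\qquad e=\sigma_\mu-\lambda,\qquad b=e+g(\zeta)/N.$$
Then $\omega\in\mathcal N_\Omega(\xi)$ and $b\in\mathcal N_{\mathbb R^m_+}(\lambda)$. Also $\xi=\zeta+A_\nu$, $\nu=\omega+A_\nu$, and every block of $A_\mu$ equals $e$.

(1) Let $\Delta$ denote the difference of the values at $z$ and $z'$. Convexity of $g$ and nonnegativity of both multipliers give
$$\langle\Delta(Dg^\top\lambda),\Delta\zeta\rangle\ge\langle\Delta g,\Delta\lambda\rangle.\tag{6}$$
Expanding with the identities above,
$$\begin{aligned}\langle\Delta A,\Delta z\rangle={}&|\Delta B|^2+\langle\Delta F,\Delta\zeta\rangle+\langle\Delta\omega,\Delta\xi\rangle+N\langle\Delta b,\Delta\lambda\rangle\\&+\big[\langle\Delta(Dg^\top\lambda),\Delta\zeta\rangle-\langle\Delta g,\Delta\lambda\rangle\big].\end{aligned}$$
Every term is nonnegative, by (6) and the monotonicity of $F$ and of normal cones.

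(2) If $A(z)=0$, then $\zeta=y=\xi$, $g(\zeta)=Nb$ and $F(\zeta)+Dg(\zeta)^\top\lambda+\omega=0$. These are the KKT conditions. Conversely, a KKT pair $(x^\circ,\lambda^\circ)$ gives a zero of $A$ whenever
$$\zeta=y=x^\circ,\qquad\nu=-F(x^\circ)-Dg(x^\circ)^\top\lambda^\circ,\qquad\sigma_\mu=\lambda^\circ.\tag{7}$$

(3) We have $|\xi-\zeta|\le|A|$ and $A_\zeta+A_y=F(\zeta)+Dg(\zeta)^\top\lambda+\omega$. So on bounded sets
$$F(\xi)+Dg(\xi)^\top\lambda+\omega=O(|A|),\qquad g(\xi)-Nb=O(|A|).\tag{8}$$
Now use $\xi=P_\Omega(\xi+\omega)$, $\lambda=(\lambda+Nb)_+$, and nonexpansiveness of projections.

(4) By (3) and the error bound, some $(x^\circ,\lambda^\circ)\in\mathcal K$ lies within $C|A|$ of $(\xi,\lambda)$. Define $z^\circ\in Z$ by (7), with $\mu_i^\circ=\mu_i-\sigma_\mu+\lambda^\circ$. The quantities $\zeta-\xi$, $y-\zeta$, $\nu-\omega$ and $\sigma_\mu-\lambda$ are all $O(|A|)$. Together with (8), this gives $|z-z^\circ|\le C|A|$. ∎

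**Lemma 5.** Let $z$ be locally Lipschitz and satisfy $\dot z=-\alpha(t)A(z)+d(t)$ with $\alpha>0$. For each $z^\circ\in Z$,
$$\tfrac d{dt}|z-z^\circ|\le|d|\quad\text{a.e.}\tag{9}$$
If $z$ is bounded, then $U=(\operatorname{dist}(z,Z)^2+|A(z)|^2)^{1/2}$ satisfies
$$U\dot U\le-\tfrac13\alpha|A|^2+CU|d|\quad\text{a.e.}\tag{10}$$

*Proof.* Monotonicity of $A$ gives (9). Applying Lemma 4(1) with $z'$ a nearest point of $Z$ gives
$$\tfrac d{dt}\tfrac12\operatorname{dist}(z,Z)^2\le-\alpha|B|^2+U|d|.$$
Next apply it with $z'=z-\epsilon\alpha A(z)$, $\epsilon>0$. Since $A_y(z')-A_y(z)=\epsilon\alpha(A_\zeta-A_y)$, we obtain
$$\langle A(z')-A(z),A(z)\rangle\le-\epsilon\alpha|A_\zeta-A_y|^2.$$
Moreover, $|A(z(t+\epsilon))-A(z')|\le C\epsilon|d|+o(\epsilon)$ for almost every $t$. Dividing by $\epsilon$ and letting $\epsilon\downarrow0$ gives
$$\tfrac d{dt}\tfrac12|A|^2\le-\alpha|A_\zeta-A_y|^2+C|A||d|.$$
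Add the two differential inequalities and use $|A|^2\le2|A_\zeta-A_y|^2+3|B|^2$. ∎

## 5. Proof of Theorem 1

### Step 1. Global existence

Where all $k_i$ and $w_i$ are positive, the right-hand side is measurable in time and locally Lipschitz in the state and its history. So there is a unique maximal solution.

Since $\dot\ell_i\ge0$, Lemma 3 gives $k_i\ge1$. The definition of the gate gives
$$\chi_i>0\quad\Longrightarrow\quad D_i\theta_i(R_i)\le k_i^\delta\ \text{ and }\ |f_i|\le v_ik_i^\delta.\tag{11}$$
Hence $|\dot z_i|\le v_i$ and $0\le\dot\ell_i\le v_i+2$. The trackers and (3) are linear, so the solution is global.

By Lemma 3, $|k_i-k|\le C\mathcal E\dot k\le C$. As $k,k_i\ge1$, it follows that $ck\le k_i\le Ck$. Put
$$\alpha=k^{-p},\qquad E=\mathcal E|\dot h|.$$
Then $\alpha\le1$ is nonincreasing, and
$$|\alpha_i-\alpha|\le Ck^{-p-1}\mathcal E\dot k,\qquad|\sigma^i-\sigma|\le CE.\tag{12}$$

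### Step 2. Bounds that hold even when a gate is closed

We do not yet know that $z$ is bounded. We show that, at all times,
$$D_i\le Ck^\delta,\qquad|f_i|\le Ck^\delta,\qquad|f-A(z)|\le Ck^\delta E.\tag{13}$$

Put $\hat R_i=R_i+|\sigma^i-\sigma|$ and $\Gamma_i=D_i(1+\hat R_i)(1+L_i(\hat R_i))$. The formula for $G_i$ gives
$$|f_i|\le C\Gamma_i,\qquad|f_i-G_i(z_i,\sigma)|\le C\Gamma_i|\sigma^i-\sigma|.$$
It therefore suffices to prove $\Gamma_i\le Ck^\delta$.

Since $\theta_j$ is positive and continuous, (1) holds with one constant for all $R\ge0$. In particular $\theta_j\ge c$. Agent $j$ moves only when $\chi_j>0$, so (11) gives
$$|\dot h_j|\le D_j|\dot z_j|\le Ck^{2\delta-p}=Ck^{-1-\delta}.$$
Thus $E$ and all $|\sigma^i-\sigma|$ are bounded.

Fix $i$ and $t$, and let $t'=\sup(\{0\}\cup\{s\in[0,t]:\chi_i(s)>0\})$. On $(t',t]$, the state $z_i$ is constant and $\dot k\ge1/N$. Hence
$$|\sigma(t)-\sigma(t')|\le C\int_{t'}^tk^{-1-\delta}\le CN\int_{t'}^tk^{-1-\delta}\dot k\le CN/\delta.$$
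So $\hat R_i(t)\le R_i(t')+C_0$, with $C_0$ independent of $t$.

If $t'=0$ or $R_i(t')\le C_0$, then $\hat R_i(t)$, and hence $\Gamma_i(t)$, is bounded by a constant. Otherwise $\hat R_i(t)\le2R_i(t')$, and the inequalities in (11) hold at $t'$ by continuity. Then (1) gives
$$\Gamma_i(t)\le CD_i(t')\theta_i(R_i(t'))\le Ck(t')^\delta\le Ck(t)^\delta.$$
This proves (13).

### Step 3. The perturbation is integrable

Write $\dot z=-\alpha A(z)+d$, where
$$d_i=(\alpha-\alpha_i)f_i+(1-\chi_i)\alpha_if_i+\alpha\big(G_i(z_i,\sigma)-f_i\big).\tag{14}$$
By (2), both $1-\chi_i$ and $|\dot z_i|$ are at most $N\dot k$. So (12) and (13) give
$$|d|\le Ck^{\delta-p}\big(\mathcal E\dot k+\dot k+E\big),\qquad|\dot h|\le Ck^\delta\dot k.$$
Applying (4) with $W=k^{\delta-p}$ yields the key estimate
$$\int_0^\infty(|d|+\alpha E)\le C+C\int_0^\infty k^{-1-\delta}\dot k<\infty.\tag{15}$$

### Step 4. Proof of (a)

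By (9) and (15), $z$ is bounded. Hence $\sigma^i$, $f_i$ and $D_i\theta_i(R_i)$ are bounded, and
$$|f-A(z)|\le CE,\qquad|\dot h|\le C|\dot z|\le C\alpha|f|.\tag{16}$$
Integrating (10) gives $\int_0^\infty\alpha|A|^2<\infty$. Since $E$ is bounded, (15) and (16) then give
$$\int_0^\infty\alpha\big(|A|^2+|f|^2\big)<\infty.\tag{17}$$
Consequently $\dot z,\dot h\in L^2$. Hence $E\in L^2$ and $E\to0$.

Next, $\int_0^\infty\alpha=\infty$. This is clear if $k$ is bounded. If $k\to\infty$, the bounds just proved show that eventually every $\chi_i$ equals $1$. From then on $\dot k\le C\alpha$, which forces $\int\alpha=\infty$.

By (17), $\liminf|A(z(t))|=0$, so $z$ has a cluster point $z^*\in Z$. By (9) and (15), $|z(t)-z^*|$ has a limit, which must be zero. Let $(x^*,\lambda^*)$ be the KKT pair of $z^*$. Then $\xi\to x^*$, $\lambda_i\to\lambda^*$ and $\sigma^i_\psi\to\psi(x^*)$.

For the physical state of agent $i$, put $X_j=(1+\rho_i\frac d{dt})^jx_i$. Then $X_0=x_i$, $X_{r_i}=\xi_i$ and
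$$\rho_i\dot X_j=X_{j+1}-X_j\qquad(0\le j<r_i).\tag{18}$$
The differences $X_j-\xi_i$ obey a Hurwitz linear system driven by $\dot\xi_i$, and $|\dot\xi_i|\le\sqrt2|\dot z_i|$. They therefore lie in $L^2$ and tend to zero. Each $x_i^{(j)}$, $1\le j\le r_i$, is a linear combination of these differences. This proves (a).

### Step 5. Proof of (b)

We first show that $K:=k^{1+p/2}$ satisfies $K(t)\le C\sqrt{1+t}$. We may assume $k\to\infty$, so that all gates equal $1$ after some time $t_1$.

At a time $s\ge t_1$ with $K(s)\ge\sqrt s$, we have $e^{s/k_i^{p+2}}\le C$. At such a time $\dot k\le C\alpha|f|$, that is, $\dot K\le C\sqrt\alpha\,|f|$.

Given $t\ge t_1$, let $t'$ be the last time in $[t_1,t]$ with $K(t')\le\sqrt{t'}$, or $t_1$ if there is none. By Cauchy–Schwarz and (17),
$$K(t)\le\max\{K(t_1),\sqrt t\}+C\int_{t'}^t\sqrt\alpha\,|f|\le C\sqrt{1+t}.$$

Thus $1/\alpha(t)\le C(1+t)^{p/(p+2)}$. As $\alpha$ is nonincreasing, (17) gives
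$$\int_0^t|A|^2\le C(1+t)^{p/(p+2)}.$$
The residual is locally Lipschitz, so Lemma 4(3) gives
$$\operatorname{Res}(x,\lambda_i)\le C\big(|A|+E+|x-\xi|\big).$$
The last two terms lie in $L^2$. Since $1-p/(p+2)=2/(3+3\delta)$, part (b) follows.

### Step 6. Under the error bound, the step does not vanish

Suppose, for a contradiction, that $k\to\infty$. For large $t$ all gates equal $1$, and Lemma 4(4) gives $|A|\le U\le C|A|$. So (10) yields a constant $c_0>0$ with
$$\dot U\le-3c_0\alpha U+C|d|\quad\text{a.e.}$$
This also holds on the set where $U=0$, because $\dot U=0$ almost everywhere there.

By (12), (14) and (16), $|d|\le C\alpha(U/k+E)$. Also $\dot E=-\beta E+|\dot h|\le-\beta E+C\alpha(U+E)$. Since $k\to\infty$, there are $C_1,C_2>0$ such that, for large $t$,
$$\dot U\le-2c_0\alpha U+C_1\alpha E,\qquad\dot E\le-\tfrac\beta2E+C_2\alpha U.$$
Because $\alpha\to0$, the function $Y=U+(c_0/C_2)E$ eventually satisfies $\dot Y\le-c_0\alpha Y$. With $S(t)=\int_0^t\alpha$, we obtain
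$$|f|\le CY\le Ce^{-c_0S}.$$

Now $S(t)\ge t\alpha(t)$. Hence $t/k_i^{p+2}\le CS/k^2\le c_0S/2$ for large $t$. By (2),
$$\dot k\le C\dot S\,e^{-c_0S/2}.$$
The right side is integrable, a contradiction.

So $k$ is bounded. Then $\dot k\in L^1$, so $\mathcal E\dot k\to0$. By (12), all $\alpha_i$ tend to $k(\infty)^{-p}>0$.

### Step 7. Exponential convergence

Let $\kappa=1$. Since $k$ is bounded, we can choose $\gamma\in(0,\beta)$ with $\gamma\le k_i(t)^{-p-2}$ for all $i$ and $t$. Integrating the odometer equation gives
$$\int_0^\infty\min\{1,e^{\gamma t}|f_i|\}\,dt<\infty.$$
Therefore the set $\mathcal S=\{t:e^{\gamma t}|f_i(t)|\ge1\text{ for some }i\}$ has finite measure.

Let $M(t)=1+\max_{0\le s\le t}e^{\gamma s}|f(s)|$. By (16) and $\gamma<\beta$, the quantities $|\dot z(s)|$, $|\dot h(s)|$ and $E(s)$ are at most $CM(t)e^{-\gamma s}$ for $s\le t$. Lemma 3 gives the same bound for $|\dot\sigma^i(s)|$. As $G_i$ is locally Lipschitz,
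$$|\dot f(s)|\le C_3M(t)e^{-\gamma s}\quad\text{for a.e. }s\le t.$$

Choose $\epsilon\in(0,1]$ with $C_3\epsilon e^\gamma\le\frac12$. For every large $t$, the interval $[t-\epsilon,t]$ contains a point outside $\mathcal S$. Integrating from that point gives
$$e^{\gamma t}|f(t)|\le e^\gamma\sqrt N+\tfrac12M(t).$$
Taking suprema gives $M(t)\le C+\frac12M(t)$, so $M$ is bounded.

Thus $\dot z$, $z-z^*$ and $E$ decay exponentially. By (18), so do the differences $X_j-\xi_i$. This proves (c).

### Step 8. Proof of (d)

By (18),
$$X_j(t)=e^{-t/\rho_i}X_j(0)+\int_0^t\rho_i^{-1}e^{-(t-s)/\rho_i}X_{j+1}(s)\,ds.$$
The right side is an average with total weight one. Since $X_{r_i}=\xi_i\in\Omega_i$, downward induction shows that every $X_j$ stays in $\Omega_i$, provided $X_j(0)\in\Omega_i$ for all $j<r_i$.

This condition holds for an agent at rest in $\Omega_i$. It also holds for an interior starting point and small $\rho_i$, because $X_j(0)\to x_i(0)$ as $\rho_i\to0$.

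For the derivative bounds, let $\mathcal T$ denote convolution with $\rho_i^{-1}e^{-t/\rho_i}$. It has norm at most $1$ on $L^\infty$, and $\frac d{dt}\mathcal T=(I-\mathcal T)/\rho_i$. The stated initialization gives $\xi_i(0)=x_i(0)$, so $\dot x_i=\mathcal T^{r_i}\dot\xi_i$. Hence
$$x_i^{(j)}=\mathcal T^{\,r_i+1-j}\big((I-\mathcal T)/\rho_i\big)^{j-1}\dot\xi_i\qquad(1\le j\le r_i).$$
For $\rho_i\ge2$, every operator here has norm at most $1$. Finally, $|\dot\xi_i|\le\sqrt2\,v_i$ by Step 1. ∎

## 6. Proof of Proposition 2

These error bounds are of a classical type; compare [20]. We use two results.

- **Robinson [18].** If the graph of a multifunction $\mathcal M$ is a finite union of polyhedra, then $\mathcal M(v)$ lies within distance $C|v|$ of $\mathcal M(0)$ for all small $v$.
- **Hoffman [19].** The distance to a nonempty polyhedron is at most a constant times the violation of its defining linear system.

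In case 1, the two vectors whose norms make up $\operatorname{Res}$ form a piecewise affine map with zero set $\mathcal K$. Apply Robinson's theorem to its inverse.

In cases 2 and 3, take $(x,\lambda)$ near $(x^*,\lambda^*)\in\mathcal K$, and let $r=\operatorname{Res}(x,\lambda)$. Put
$$x'=P_\Omega(x-F(x)-Dg(x)^\top\lambda),\qquad\lambda'=(\lambda+g(x))_+.$$
Then $(x',\lambda')$ is within $r$ of $(x,\lambda)$. There are $\omega\in\mathcal N_\Omega(x')$ and $b\in\mathcal N_{\mathbb R^m_+}(\lambda')$ with
$$F(x')+Dg(x')^\top\lambda'+\omega=O(r),\qquad b-g(x')=O(r).$$
Subtract the KKT conditions at any $(x^*,\lambda^\circ)\in\mathcal K$, and pair the result with $(x'-x^*,\lambda'-\lambda^\circ)$. Strong monotonicity and (6) give
$$|x'-x^*|^2\le Cr\big(|x'-x^*|+|\lambda'-\lambda^\circ|\big).\tag{19}$$
In case 2 there are no multipliers, and we are done.

In case 3, Slater's condition gives $\omega=\omega_Q+D\hat g(x')^\top\eta$, with $\omega_Q\in\mathcal N_Q(x')$, $\eta\ge0$ and $\eta^\top\hat g(x')=0$. The vector $\eta$ is bounded, because $\omega$ is bounded and $\langle\omega,x'-\hat x\rangle\ge-\eta^\top\hat g(\hat x)$.

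Constraints inactive at $x^*$ remain inactive nearby. Hence $\mathcal N_Q(x')\subseteq\mathcal N_Q(x^*)$, and $\omega$ is within $C|x'-x^*|$ of the polyhedral cone $\mathcal N_\Omega(x^*)$. Also $\lambda'_j=0$ whenever $g_j(x^*)<0$.

So $(\lambda',\omega)$ violates the KKT conditions at the fixed point $x^*$ by $O(r+|x'-x^*|)$. These conditions form a feasible linear system in $(\lambda,\omega)$. Hoffman's bound gives $(x^*,\lambda^\circ)\in\mathcal K$ with $|\lambda'-\lambda^\circ|\le C(r+|x'-x^*|)$. Substituting in (19) yields $|x'-x^*|\le Cr$, and then $|\lambda'-\lambda^\circ|\le Cr$. ∎

## 7. Scope

The hypotheses of each convergence theorem in [1] imply (A1)–(A3), and $\theta_i(R)=1+R$ is then admissible. Theorem 1 therefore covers the general, aggregative and multi-integrator problems of that paper. It also allows nonlinear aggregation maps.

Some limitations remain. As in [1], the coupling constraints are met asymptotically, and persistent noise is not treated. Without an error bound the step size may tend to zero, although Step 5 shows that the odometers are $O(t^{1/(3+3\delta)})$. The rate constants depend on the solution, and I do not claim that the exponent in (b) is optimal.
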